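\documentclass[11pt,conference,onecolumn]{IEEEtran}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\eps}{\varepsilon}
\newcommand{\Ebb}{\mathbb{E}}
\newcommand{\Rbb}{\mathbb{R}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\mmse}{\operatorname{mmse}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{defn}{Definition}

\title{Analog Codes Needed for Graceful Degradation\\ over the Wideband Gaussian Channel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A memoryless source is sent over a Gaussian channel whose noise level the encoder does not know, with a budget on energy but none on bandwidth. Which curves of mean squared error against signal-to-noise ratio can a single code produce? We prove an area theorem: an explicit integral of the curve is at most the energy. For every source of finite variance, an infinite-dimensional family of curves meets this bound with equality. The optimal encoders are polynomial maps with no digital part.

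For the Gaussian source we show that no other curve meets the bound, and that a hybrid code with any positive digital rate misses it. We also determine the minimum energy of every curve to within $2.33$ dB. As an example, following Shannon's optimum for bandwidth ratio $\rho$ at all noise levels at once takes exactly $1+\frac12+\dots+\frac1\rho$ times the energy that an informed encoder needs.
\end{abstract}

\section*{Introduction}
Separate source and channel coding is optimal when one receiver, on one known channel, wants one reconstruction. Cuff and Schieler \cite{cuff11} showed that it fails on the point-to-point channel as soon as more is asked of the transmitted signal. They turned to hybrid codes \cite{minero15}, in which a digital codeword is combined with the source symbol by symbol. Their first motivating application is a single broadcast that must serve receivers of different kinds. Behind it lies a question that is much older \cite{ziv70}. If one signal has to serve every receiver, however noisy its channel, what are the best distortions it can offer, and is a hybrid code the way to obtain them?

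For a Gaussian source with one channel use per sample, uncoded transmission is optimal for all receivers \cite{goblick65}. With more bandwidth the receivers compete. The standard schemes are then hybrid \cite{shamai98,mittal02,reznic06,prabhakaran11}, and they do not meet the outer bounds of \cite{reznic06,tian11}. K\"oken and Tuncel \cite{koken17} posed the version that we study. Bandwidth is free, a distortion is prescribed for every noise level, and the energy is to be minimized. To our knowledge, the minimum has been found only when a single receiver is binding or uncoded transmission is optimal. The benchmark is a fidelity that grows as the square of the signal-to-noise ratio (SNR). There the published bounds differ by more than $3$ dB \cite{baniasadi19,lev21}.

We find the exact minimum energy for an infinite-dimensional family of distortion curves, for any memoryless source. The optimal codes transmit products of source samples. For a Gaussian source and these curves, the absence of a digital part is forced: a message of positive rate that some receiver can decode always wastes energy. The same codes come within a constant factor of the minimum for every curve, and within $0.17$ dB on the benchmark.

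Several ingredients are borrowed. A noisy copy of the source serves as an auxiliary variable in \cite{ozarow80,reznic06,tian11}. We combine it with the joint concavity of mutual information in several SNRs, due to Payar\'o and Palomar \cite{payaro09}, by raising one SNR while lowering the other. Sending products of symbols goes back to Sourlas \cite{sourlas89}. The variational formula for our curves is known as the estimation error of spiked tensor models \cite{lesieur17,chen22}, and \cite{chen22} uses the same concavity to analyze those models. What is new is that no code of any kind does better. Our construction uses spatial coupling \cite{kudekar11} and a shift argument like that of \cite{yedla14}. Area theorems for erasure channels appear in \cite{ashikhmin04} and were applied to graceful degradation in \cite{roozbehani20}.

\section*{Setup}
The source is i.i.d.\ with mean zero and variance one. A code consists of two block lengths $k$ and $n$, with no restriction on their ratio, and a possibly random encoder that maps the source block $S\in\Rbb^k$ to an input $X\in\Rbb^n$. The receiver with SNR $\gamma>0$ knows $\gamma$ and observes
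$$Y_\gamma=\sqrt\gamma\,X+N,\qquad N\sim\mathcal N(0,I_n).$$
We write $\mmse(W|Z)=\Ebb|W-\Ebb[W|Z]|^2$. The energy of the code is $\Ebb|X|^2/k$, and its distortion at $\gamma$ is $\mmse(S|Y_\gamma)/k$. Logarithms are natural.

\begin{defn}
A profile is a nonincreasing, right-continuous function $D:(0,\infty)\to[0,1]$. It is achievable with energy $\Ecal$ if there is a sequence of codes whose energies $\Ecal_r$ and distortions $D_r$ satisfy
$$\limsup_r\Ecal_r\le\Ecal,\qquad \limsup_rD_r(\gamma)\le D(\gamma)\quad\text{for all }\gamma>0.$$
The least such energy is $\Ecal^*(D)$.
\end{defn}
Distortion is monotone in $\gamma$. It is therefore enough to find, for each $\eps>0$ and each finite set of SNRs, a code that meets the constraints to within $\eps$; one then diagonalizes over the rationals and the jumps of $D$. In particular, the least energy is attained when it is finite. A broadcast to finitely many receivers corresponds to a step function $D$.

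The source enters our results through one function. Let $m(t)=\mmse(S_1|\sqrt t\,S_1+N_1)$, which decreases continuously and strictly from $1$ to $0$ \cite{guo11}. For $q\in[0,1)$ define $\tau(q)$ by $m(\tau(q))=1-q$, and put $\Theta(q)=\int_0^q\tau$ for $q\in[0,1]$. Integration by parts gives
\begin{equation}\label{eq:theta}
\Theta(q)=\int_0^{t}m(s)\,ds-t\,m(t)\qquad\text{at }t=\tau(q).
\end{equation}

\begin{defn}
The area of a profile is
$$A(D)=\int_0^\infty\frac{\Theta(1-D(\gamma))}{\gamma^2}\,d\gamma .$$
\end{defn}
For the Gaussian source, $\tau(q)=q/(1-q)$ and $\Theta(1-D)=D-1-\log D$.

\begin{defn}
A degree series is a power series $\xi(q)=\sum_{p\ge1}\xi_pq^p$ with all $\xi_p\ge0$ and $\xi(1)<\infty$. Its profile is $D_\xi(\gamma)=1-q_\xi(\gamma)$, where $q_\xi(\gamma)$ is the largest maximizer of
$$\xi(q)-\Theta(q)/\gamma,\qquad q\in[0,1].$$
\end{defn}
Since $\Theta$ is strictly increasing, every maximizer at $\gamma$ is at most every maximizer at $\gamma'>\gamma$. Limits of maximizers are maximizers. Hence $D_\xi$ is a profile, and the maximizer is unique for all but countably many $\gamma$.

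Finally, we say what it means for a code to have a digital part.
\begin{defn}
A sequence of codes has a digital layer of rate $R$ at SNR $\gamma_0$ if its encoders also produce a discrete random variable $M$ with $H(M)/k\to R$ and $H(M|Y_{\gamma_0})/k\to0$.
\end{defn}
In a hybrid code, $M$ is the auxiliary codeword that the receiver decodes.

\section*{Results}
The first theorem holds for every source.

\begin{thm}[Area theorem]\label{thm:area}
Every profile satisfies $\Ecal^*(D)\ge A(D)$. For every degree series $\xi$,
$$\Ecal^*(D_\xi)=A(D_\xi)=\xi(1).$$
\end{thm}

So no code with energy $\xi(1)$ can improve on $D_\xi$ over an interval of SNRs without losing elsewhere. The lower bound applies at every finite bandwidth as well.

To use the theorem on a given profile, look for a degree series with
\begin{equation}\label{eq:match}
\gamma\,\xi'(q)\ge\tau(q)\qquad\text{whenever }0<q<1-D(\gamma).
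\end{equation}
Then $\xi-\Theta/\gamma$ is nondecreasing up to $1-D(\gamma)$, so $D_\xi\le D$ and $\Ecal^*(D)\le\xi(1)$. Suppose that $D$ decreases continuously and strictly from $1$ to $0$, and let
$$h(q)=\frac{\tau(q)}{D^{-1}(1-q)}.$$
Condition \eqref{eq:match} then reads $\xi'\ge h$, and Fubini's theorem gives $A(D)=\int_0^1h$. Thus $\Ecal^*(D)$ lies between the area under $h$ and the area under any majorant of $h$ that is a power series with nonnegative coefficients.

The next two theorems concern the Gaussian source. One describes the case of equality completely, and the other covers all remaining profiles.

\begin{thm}[Analog codes needed]\label{thm:analog}
Let the source be Gaussian and let $A(D)<\infty$.
\begin{enumerate}
\item[(a)] $\Ecal^*(D)=A(D)$ if and only if $D=D_\xi$ for some degree series $\xi$.
\item[(b)] If codes with a digital layer of rate $R$ at SNR $\gamma_0$ achieve $D$ with energy $\Ecal$, then
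$$\Ecal\ge A(D)+2R\int_{\gamma_0}^\infty\frac{D(\gamma)}{\gamma^2}\,d\gamma .$$
\end{enumerate}
\end{thm}
A finite area forces $D>0$. So every digital layer of positive rate is strictly suboptimal for the profiles $D_\xi$.

Uncoded transmission with energy $a$ has distortion $1/(1+a\gamma)$. Let
$$\gamma_a=\inf\{\gamma>0:\ D(\gamma)<1/(1+a\gamma)\}\in[0,\infty]$$
be the first SNR at which it fails to meet $D$.

\begin{thm}[Arbitrary profiles]\label{thm:all}
Let the source be Gaussian. Every profile satisfies
$$B(D)\le\Ecal^*(D)\le\Big(1+\frac1{\sqrt2}\Big)B(D),\qquad\text{where}\quad B(D)=\int_0^\infty\frac{da}{1+a\gamma_a}.$$
In particular, $D$ is achievable with finite energy if and only if $B(D)<\infty$.
\end{thm}
The factor is less than $2.33$ dB, whatever the number of receivers.

\section*{Example}
Let the source be Gaussian, and consider $D(\gamma)=(1+\gamma)^{-\rho}$ with $\rho\ge1$. This is Shannon's optimum for $\rho$ channel uses per sample at unit power. An encoder that knows $\gamma$ and has free bandwidth needs energy $\rho\log(1+\gamma)/\gamma$. The least budget that suffices for it at every $\gamma$ is therefore $\rho$. We claim that an encoder that does not know $\gamma$ needs exactly
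\begin{equation}\label{eq:harmonic}
\Ecal^*(D)=\rho H_\rho,\qquad H_\rho=\int_0^1\frac{1-u^\rho}{1-u}\,du .
\end{equation}
For integer $\rho$, $H_\rho=1+\frac12+\dots+\frac1\rho$.

To see this, note that
$$\frac1{h(q)}=(1-q)\,\frac{(1-q)^{-1/\rho}-1}{q}=(1-q)\sum_{j\ge0}b_jq^j,$$
where $b_0=1/\rho$ and $b_j/b_{j-1}=(j+1/\rho)/(j+1)\le1$. Thus $1/h=b_0-\sum_{j\ge1}(b_{j-1}-b_j)q^j$. Expanding the reciprocal as a geometric series shows that $h$ has nonnegative coefficients. We may take $\xi'=h$, and the substitution $1-q=u^\rho$ in $\int_0^1h$ gives \eqref{eq:harmonic}. For $\rho=2$ the optimal code has $\xi'(q)=1+(1-q)^{-1/2}$ and energy $3$.

Now consider the square law $D(\gamma)=1/(1+\gamma^2)$. The published lower bound is about $0.91$, and the best layered schemes spend about $2$ \cite{baniasadi19,lev21}. Here $h(q)=\sqrt{q/(1-q)}$, which has area $\pi/2$. If $D$ were some $D_\xi$, stationarity of the maximizer would give $\xi'=h$. But $h$ is not a power series, so by Theorem~\ref{thm:analog} the area bound is not attained. For an upper bound take $\xi'(q)=(c+q/c)/(2\sqrt{1-q})\ge h(q)$ with $c=\sqrt{2/3}$. We obtain
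$$1.570<\frac\pi2<\Ecal^*(D)\le2\sqrt{\frac23}<1.633 .$$

\section*{Achievability}
We first compute the area of $D_\xi$. The function $G(u)=\max_q[\xi(q)-u\Theta(q)]$ is convex on $(0,\infty)$, with $G(0+)=\xi(1)$ and $G(\infty)=0$. Its derivative is $-\Theta(q_\xi(1/u))$ almost everywhere. Substituting $u=1/\gamma$ gives $A(D_\xi)=\xi(1)$. It remains to achieve $D_\xi$ with this energy.

\emph{Reduction to a polynomial.} Fix $\eps>0$ and a finite set of SNRs. Let $\tilde\xi$ be a partial sum of $\xi$, and write
$$\phi(q)=\tilde\xi'(q)+\eps=\sum_{p}p\,c_p\,q^{p-1}.$$
If the partial sum is long enough, then for each $\gamma$ in the set there is a $q^\circ\in[0,1)$ with $q^\circ\ge q_\xi(\gamma)-\eps$ and
\begin{equation}\label{eq:slack}
\int_q^{q^\circ}(\gamma\phi-\tau)\ge\frac{\gamma\eps}2\,(q^\circ-q)\qquad\text{for all }q\in[0,q^\circ].
\end{equation}
Indeed, if $q_\xi\le\eps$, take $q^\circ=0$. Otherwise, the value of $\gamma\xi(q)-\Theta(q)+\gamma\eps q/2$ at $q_\xi$ strictly exceeds its maximum on $[0,q_\xi-\eps]$. By continuity the same holds at some $b<1$. By uniform convergence it still holds with $\tilde\xi$ in place of $\xi$. Let $q^\circ$ maximize this last function on $[0,b]$.

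\emph{Encoder.} Fix an integer $w>2\phi'(1)/\eps$. Divide the source block into $L$ sections of length $\ell$, and pad it on each side with $w-1$ sections of ones. A window is a run of $w$ consecutive sections. For each of the $L+w-1$ windows, with content $z\in\Rbb^{w\ell}$, and for each $p$, transmit all entries of the tensor
$$\alpha_p\,z^{\otimes p},\qquad \alpha_p^2=\frac{c_p}{w\,(w\ell)^{p-1}} .$$
As $\ell\to\infty$, $|X|^2/k$ converges in probability to $\frac{L+w-1}{L}\sum_pc_p$. We fix $L$ so large that this limit is below $\xi(1)+2\eps$. If $|X|^2/k$ exceeds $\xi(1)+2\eps$, the encoder sends zero instead. This event has vanishing probability. The estimates below have bounded entries and $|S|^2/k$ is uniformly integrable. So we may ignore the event, and it suffices to control the squared error in probability.

\emph{Decoder.} For a sequence $y=(y_i)$ in $[0,1]$ define
$$\bar y_j=\frac1w\sum_{i=j}^{j+w-1}y_i,\qquad s_i(y)=\frac\gamma w\sum_{j=i-w+1}^{i}\phi(\bar y_j).$$
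Consider the recursion
\begin{equation}\label{eq:rec}
q_i\leftarrow1-m(s_i(q)),\qquad1\le i\le L,
\end{equation}
started from zero, with $q_i=1$ held fixed for all other $i$. We show that for any number $J$ of iterations, the distortion in section $i$ can be brought arbitrarily close to the resulting $1-q_i$.

Take $K>J$. Split every section, padding included, into $K$ equal parts labeled $1,\dots,K$. For $j=0,\dots,J$ and each set $U$ of $K-J+j$ labels, we build an estimate $u^U$ of the padded source with three properties:
\begin{itemize}
\item It vanishes at coordinates whose label is not in $U$.
\item It depends only on outputs all of whose tensor indices have labels in $U$.
\item Within section $i$, its squared norm and its inner product with the padded source, each divided by $\ell$, converge in probability to the same constant $q_i^{(j)}$.
\end{itemize}
On padding coordinates with label in $U$ we always set $u^U=1$. For $j=0$ we set $u^U=0$ on the source.

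Let $U$ have $K-J+j+1$ labels. Take a label $\lambda\in U$, and put $u=u^{U\setminus\{\lambda\}}$. Let $v$ be a source coordinate in section $i$ with label $\lambda$. Consider the outputs that have $v$ as one index and have all other indices labeled in $U\setminus\{\lambda\}$. Multiply each such output of degree $p$ by $\sqrt\gamma\,\alpha_p$ and by the entries of $u$ at its other $p-1$ indices. The sum of these products is
$$T_v=\beta S_v+\sigma N_v,\qquad
\beta=\frac\gamma w\sum\phi\Big(\frac{\langle u,z\rangle}{w\ell}\Big),\qquad
\sigma^2=\frac\gamma w\sum\phi\Big(\frac{|u|^2}{w\ell}\Big).$$
Here the sums run over the windows containing $v$, with $u$ restricted to the window. Different coordinates with label $\lambda$ use disjoint sets of outputs, and none of these outputs was used to form $u$. Their variables $N_v$ are therefore i.i.d.\ standard normal and independent of $(S,u)$. By induction, $\beta$ and $\sigma^2$ both converge in probability to $s=s_i(q^{(j)})>0$.

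Bounded Lipschitz functions are dense in $L^2$. After rescaling an approximation of the conditional mean, we obtain such a function $\eta$ with
$$\Ebb\big[S_v\,\eta(sS_v+\sqrt s\,N_v)\big]=\Ebb\big[\eta(sS_v+\sqrt s\,N_v)^2\big]=\kappa,$$
where $\kappa$ is as close to $1-m(s)$ as we wish. Set $u^U_v=\eta(T_v)$. The law of large numbers on each part gives the third property, with $q_i^{(j+1)}=\kappa|U|/K$.

At $j=J$ the squared error per sample in section $i$ tends to $1-q_i^{(J)}$. The update \eqref{eq:rec} is continuous. So for large $K$ and accurate $\eta$, the vector $q^{(J)}$ is arbitrarily close to the $J$th iterate of \eqref{eq:rec}.

\emph{The recursion reaches $q^\circ$.} The update is monotone, so \eqref{eq:rec} dominates the following recursion on all integers. Hold $y_i=q^\circ$ for $i\le0$. For $i\ge1$, start from zero and update $y_i\leftarrow\min\{q^\circ,1-m(s_i(y))\}$. The iterates increase to a fixed point $y$ that is nonincreasing in $i$. Let $y_\infty$ be its limit as $i\to\infty$.

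If $y_i<y_{i-1}$, then $y_i<q^\circ$, and hence $\tau(y_i)=s_i(y)$. Therefore
\begin{align*}
\int_{y_\infty}^{q^\circ}\tau&\ge\sum_is_i(y)\,(y_{i-1}-y_i)\\
&=\gamma\sum_j\phi(\bar y_j)\,(\bar y_{j-1}-\bar y_j)\\
&\ge\gamma\int_{y_\infty}^{q^\circ}\phi-\frac{\gamma\,\phi'(1)}{w}\,(q^\circ-y_\infty).
\end{align*}
The first step holds because $\tau$ is increasing, and the last because $0\le\bar y_{j-1}-\bar y_j\le1/w$. By \eqref{eq:slack} and the choice of $w$, this forces $y_\infty=q^\circ$. So $y_i=q^\circ$ for all $i$. With enough iterations the distortion is at most $D_\xi(\gamma)+2\eps$. This proves $\Ecal^*(D_\xi)\le\xi(1)$.

\emph{Upper bound in Theorem~\ref{thm:all}.} Assume $B(D)<\infty$, and define $\xi(0)=0$ and
$$\xi'(q)=\int_0^\infty\frac{1+\sqrt2\,q}{\big(1+\sqrt2\,a\gamma_a(1-q)\big)^2}\,da .$$
The integrand is a power series in $q$ with nonnegative coefficients. Put $y=a\gamma_a$ and $z=\sqrt2\,y$. Since $\log(1+z)\ge2z/(2+z)$, its integral over $q\in[0,1]$ is
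$$\frac1{1+z}+\sqrt2\,\frac{z-\log(1+z)}{z^2}\le\frac1{1+\sqrt2\,y}+\frac1{\sqrt2+y}
=\frac{(1+\sqrt2)(1+y)}{\sqrt2+3y+\sqrt2\,y^2}\le\frac{1+1/\sqrt2}{1+y}.$$
So $\xi$ is a degree series with $\xi(1)\le(1+1/\sqrt2)B(D)$.

To check \eqref{eq:match}, let $0<q<1-D(\gamma)$ and $a^*=\tau(q)/\gamma$. Then $D(\gamma)<1/(1+a^*\gamma)$, so $\gamma_a\le\gamma$ for all $a\le a^*$. As $a^*\gamma(1-q)=q$,
$$\xi'(q)\ge\int_0^{a^*}\frac{1+\sqrt2\,q}{\big(1+\sqrt2\,a\gamma(1-q)\big)^2}\,da=a^*,$$
which is \eqref{eq:match}.

\section*{Converse}
All the converses rest on the following known fact.

\begin{lem}[\cite{guo05,payaro09}]\label{lem:concave}
Let $W\in\Rbb^d$ have finite second moments, and let $Z_i=\sqrt{\lambda_i}\,W_i+N_i$ with independent standard normal noise. Then $I(W;Z)$ is a continuous, jointly concave function of $\lambda\in[0,\infty)^d$, and its partial derivative in $\lambda_i$ is $\frac12\mmse(W_i|Z)$.
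\end{lem}

Take a sequence of codes that achieves $D$ with finite energy $\Ecal$. Introduce a second observation $V_t=\sqrt t\,S+N'$, with independent standard normal noise, and define
$$F_r(\gamma,t)=\frac2k\,I(X,S;Y_\gamma,V_t),\qquad\gamma,t\ge0 .$$
By Lemma~\ref{lem:concave}, $F_r$ is concave, with partial derivatives
$$\partial_\gamma F_r=\tfrac1k\mmse(X|Y_\gamma,V_t)\le\Ecal_r,\qquad
\partial_tF_r=\tfrac1k\mmse(S|Y_\gamma,V_t)\le1.$$
Pass to a subsequence along which $\Ecal_r$ converges and $F_r$ converges pointwise to a concave Lipschitz function $F$. Lowering $\Ecal$ if necessary, we may assume that $\Ecal_r\to\Ecal$. Write $f(\gamma)=F(\gamma,0)$. Then
\begin{equation}\label{eq:facts}
0\le f(\gamma)\le\gamma\Ecal,\qquad F(0,t)=\int_0^tm,\qquad F(\gamma,t)\le f(\gamma)+\log\big(1+tD(\gamma)\big).
\end{equation}
The last inequality is the Gaussian maximum entropy bound on $I(S;V_t|Y_\gamma)$.

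\emph{Lower bound in Theorem~\ref{thm:area}.} Let $f$ be differentiable at $\gamma>0$, and fix any point $(\gamma',t)$. For small $\delta>0$, concavity and \eqref{eq:facts} give
$$\delta F(\gamma',t)+f\big(\gamma-\delta(\gamma'-\gamma)\big)\le(1+\delta)\,F\Big(\gamma,\frac{\delta t}{1+\delta}\Big)\le(1+\delta)f(\gamma)+\delta\,tD(\gamma).$$
Subtract $f(\gamma)$, divide by $\delta$, and let $\delta\to0$. With $c(\gamma)=f(\gamma)-\gamma f'(\gamma)$ we get
\begin{equation}\label{eq:plane}
F(\gamma',t)\le c(\gamma)+\gamma'f'(\gamma)+tD(\gamma).
\end{equation}
Take $\gamma'=0$ and $t=\tau(1-D(\gamma))$, or let $t\to\infty$ if $D(\gamma)=0$. By \eqref{eq:theta},
\begin{equation}\label{eq:intercept}
c(\gamma)\ge\Theta(1-D(\gamma)).
\end{equation}
The function $f(\gamma)/\gamma$ is locally Lipschitz, takes values in $[0,\Ecal]$, and has derivative $-c(\gamma)/\gamma^2$ almost everywhere. Hence
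\begin{equation}\label{eq:sum}
\Ecal\ge\int_0^\infty\frac{c(\gamma)}{\gamma^2}\,d\gamma\ge A(D).
\end{equation}
This completes the proof of Theorem~\ref{thm:area}. From now on the source is Gaussian, so $F(0,t)=\log(1+t)$.

\emph{Lower bound in Theorem~\ref{thm:all}.} Let $g_a(\gamma)=[f(\gamma)-\log(1+a\gamma)]/\gamma$, extended continuously to $\gamma=0$. Suppose that $D(\gamma)\le1/(1+a\gamma)$ and $\gamma'>\gamma$. Concavity on the segment from $(0,a\gamma')$ to $(\gamma',0)$, followed by \eqref{eq:facts}, gives
$$\frac\gamma{\gamma'}f(\gamma')+\Big(1-\frac\gamma{\gamma'}\Big)\log(1+a\gamma')\le F\big(\gamma,a(\gamma'-\gamma)\big)\le f(\gamma)+\log\frac{1+a\gamma'}{1+a\gamma}.$$
This says that $g_a(\gamma)\ge g_a(\gamma')$. If $\gamma_a$ is finite, continuity gives $g_a(\gamma_a)\ge g_a(\gamma')$ for all $\gamma'\ge\gamma_a$. Letting $\gamma'\to\infty$ also gives $g_a(\gamma_a)\ge0$.

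Take $0=a_0<a_1<\dots<a_J$ with $\gamma_{a_J}<\infty$, and note that $\gamma_a$ is nondecreasing in $a$. We have $\Ecal\ge g_0(\gamma_{a_1})$ and
$$g_{a_{j-1}}(\gamma_{a_j})=g_{a_j}(\gamma_{a_j})+\int_{a_{j-1}}^{a_j}\frac{da}{1+a\gamma_{a_j}} .$$
The first term on the right is at least $g_{a_j}(\gamma_{a_{j+1}})$ for $j<J$, and at least zero for $j=J$. So $\Ecal$ is at least the sum of these $J$ integrals. Refining and extending the partition gives $\Ecal\ge B(D)$.

\emph{Proof of Theorem~\ref{thm:analog}(b).} Along a further subsequence, let $\tilde F$ be the pointwise limit of
$$\frac2k\big[H(M)+I(X,S;Y_\gamma,V_t|M)\big].$$
It is concave by Lemma~\ref{lem:concave}, applied conditionally on $M$. As before, $\tilde F(\gamma,t)\le\tilde F(\gamma,0)+tD(\gamma)$. The bracket equals $I(X,S;Y_\gamma,V_t)+H(M|Y_\gamma,V_t)$, so $\tilde F(\gamma,0)=f(\gamma)$ for $\gamma\ge\gamma_0$. Thus \eqref{eq:plane} holds with $\tilde F$ in place of $F$ whenever $\gamma>\gamma_0$.

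Put $\iota=I(M;S)/k$. The conditional entropy power inequality and concavity in $\iota$ give
$$I(M;V_t)\le\frac k2\log\frac{1+t}{1+te^{-2\iota}}\le\frac{t}{1+t}\,k\iota\le\frac t{1+t}\,H(M).$$
Hence $\tilde F(0,t)\ge\log(1+t)+2R/(1+t)$. Choosing $t=1/D(\gamma)-1$ improves \eqref{eq:intercept} to
$$c(\gamma)\ge\Theta(1-D(\gamma))+2RD(\gamma)\qquad\text{for almost all }\gamma>\gamma_0.$$
The first inequality in \eqref{eq:sum} now proves the claim.

\emph{Proof of Theorem~\ref{thm:analog}(a).} Sufficiency is Theorem~\ref{thm:area}. For necessity we must extract a degree series from an arbitrary sequence of codes. Let $\mu(t)\in[0,\Ecal]$ be the right derivative of $F(\cdot,t)$ at zero.

\begin{lem}\label{lem:series}
On $[0,1)$, the function $\zeta(q)=\Ecal-\mu(\tau(q))$ is a power series with nonnegative coefficients.
\end{lem}

For one fixed code this follows from the Hermite expansion of $\Ebb[X|S]$. That argument does not apply here, because the limit in $r$ is taken before the derivative. A weak look at $X$ may reveal a short key that changes the expansion completely. We show that an approximate orthogonal decomposition survives such a look.

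\begin{proof}
Write $\approx$ for a difference that vanishes as $r\to\infty$ and then $\gamma\downarrow0$. Let $\mu_r=\partial_\gamma F_r$. By concavity, the limit points of $\mu_r(\gamma,t)$ lie between the one-sided derivatives of $F(\cdot,t)$ at $\gamma$. Hence $\mu_r(\gamma,t)\approx\mu(t)$.

Fix $q\ge0$, $\delta>0$ and $p\ge1$ with $q+p\delta<1$. Write $S=G_0+G_1+\dots+G_{p+1}$, a sum of independent centered white Gaussian vectors with variances $q,\delta,\dots,\delta,1-q-p\delta$. The encoder sees only $S$. For $T\subset\{1,\dots,p\}$, let $G_T$ be the collection of $G_0$ and all $G_j$ with $j\in T$, and put
$$x_T=\Ebb[X|Y_\gamma,G_T].$$
The sum of the vectors in $G_T$ is sufficient for $S$. It is equivalent to $V_t$ with $t=\tau(q+|T|\delta)$, so $\Ebb|x_T|^2/k\approx\zeta(q+|T|\delta)$. We claim that, more generally,
\begin{equation}\label{eq:gram}
\tfrac1k\,\Ebb\langle x_T,x_U\rangle\approx\zeta\big(q+|T\cap U|\,\delta\big).
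\end{equation}

Let $C=(Y_\gamma,G_{T\cap U})$, $b=x_U-x_{T\cap U}$ and $t=\tau(q+|T\cap U|\delta)$. We have
$$\Ebb\langle x_T,x_U\rangle=\Ebb|x_{T\cap U}|^2+\Delta,\qquad\Delta=\Ebb\langle x_T-x_{T\cap U},b\rangle,$$
and must show that $\Delta/k\approx0$. Since the $G_j$ are independent,
$$I(b;G_T|C)\le I(G_U;G_T|C)\le I(G_U;Y_\gamma|G_T)\le k\gamma\Ecal_r/2 .$$
Draw $b'$ from the conditional law of $b$ given $(Y_\gamma,G_T)$, using fresh randomness. By data processing, $I(b';X|C)\le k\gamma\Ecal_r/2$. Moreover,
$$\Delta=\Ebb\big\langle X-\Ebb[X|C],\,b'\big\rangle=\Ebb\big\langle\Ebb[X|C,b']-\Ebb[X|C],\,b'\big\rangle .$$
Since $\Ebb|b'|^2\le k\Ecal_r$, the Cauchy--Schwarz inequality gives
$$\Delta^2\le k\Ecal_r\big[\mmse(X|C)-\mmse(X|C,b')\big].$$
Let $Y'$ be a fresh observation of $X$ at SNR $s=\sqrt\gamma$. Then
\begin{align*}
\frac s2\mmse(X|C,b')&\ge I(X;Y'|C,b')\\
&\ge I(X;Y'|C)-I(X;b'|C)\\
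&\ge\frac{ks}2\,\mu_r(\gamma+s,t)-\frac{k\gamma\Ecal_r}2 .
\end{align*}
The last step uses $I(X;Y'|C)=\frac k2[F_r(\gamma+s,t)-F_r(\gamma,t)]$ and concavity. Therefore
$$(\Delta/k)^2\le\Ecal_r\big[\mu_r(\gamma,t)-\mu_r(\gamma+\sqrt\gamma,t)+\sqrt\gamma\,\Ecal_r\big]\approx0,$$
which proves \eqref{eq:gram}. It follows that
\begin{align*}
0\le\frac1k\,\Ebb\Big|\sum_T(-1)^{|T|}x_T\Big|^2&\approx\sum_{T,U}(-1)^{|T|+|U|}\,\zeta\big(q+|T\cap U|\,\delta\big)\\
&=\sum_{j=0}^p(-1)^{p-j}\binom pj\zeta(q+j\delta).
\end{align*}
So $\zeta$ and all its forward differences are nonnegative on $[0,1)$. By Bernstein's theorem on absolutely monotone functions \cite[Ch.~IV]{widder41}, any such function is a power series with nonnegative coefficients.
\end{proof}

Since $\zeta\le\Ecal$, the function $\xi=\zeta-\zeta(0)$ is a degree series. Concavity gives $F(\gamma',t)\le F(0,t)+\gamma'\mu(t)$, and $F(0,\cdot)$ is differentiable. So the argument for \eqref{eq:plane} applies with the two axes exchanged. Evaluating the resulting plane at $(\gamma,0)$ and using \eqref{eq:theta}, we get
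\begin{equation}\label{eq:other}
f(\gamma)\le\Theta(q)+\gamma\,\mu(\tau(q))\qquad\text{for all }\gamma>0\text{ and }q\in[0,1).
\end{equation}
(For $q=0$ this is just the concavity of $f$.)

Now suppose that $\Ecal=A(D)$. By \eqref{eq:sum}, equality holds in \eqref{eq:intercept} for almost every $\gamma$. Fix such a $\gamma$, and let $q=1-D(\gamma)$ and $t=\tau(q)$. Then \eqref{eq:plane} reads $F(\gamma',t)\le F(0,t)+\gamma'f'(\gamma)$, so $\mu(t)\le f'(\gamma)$. Consequently
$$f(\gamma)=\Theta(q)+\gamma f'(\gamma)\ge\Theta(q)+\gamma\,\mu(\tau(q)).$$
Comparing with \eqref{eq:other}, we see that $q=1-D(\gamma)$ maximizes $\xi(q)-\Theta(q)/\gamma$. The maximizer is unique for almost every $\gamma$, so $D=D_\xi$ almost everywhere. Both functions are right-continuous, so they are equal.

\section*{Summary}
When one signal must serve every noise level, energy is conserved in a precise sense: the area of the distortion curve cannot exceed it. Polynomial codes attain this limit for every memoryless source. For the Gaussian source their curves are the only ones that do, and on these curves any decodable digital layer is a strict loss.

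Two things are left open. Outside the family $D_\xi$ we have the Gaussian minimum energy only to within a constant factor. Digital codes are optimal for a single receiver, so an exact answer for all profiles may well combine digital layers with nonlinear analog maps. Also, our constructions use unbounded bandwidth, and we do not determine the optimal curves when the bandwidth ratio is fixed.

\end{document}
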